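# Light bounded-degree spanners of unit ball graphs: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein and Khodabandeh proved that every unit ball graph in a doubling metric has a $(1+\varepsilon)$-spanner of constant degree and constant lightness, computable in $O(\log^* n)$ rounds in the LOCAL and CONGEST models. Their proof imports the difficult theorem that doubling metrics have light spanners. We give a short proof that includes a proof of that theorem, and whose only imported result is a distributed algorithm for maximal independent sets. The main new step bounds the weight of a greedy spanner by an exchange argument on Steiner trees.

## 1. Introduction

Let $V$ be a set of $n$ points in a metric space of doubling dimension at most $d$, where $d\ge1$. That is, every ball can be covered by $2^d$ balls of half its radius. Write $|xy|$ for the distance between $x$ and $y$. An edge $e=xy$ always has length $|e|=|xy|$, and $w(H)$ is the total length of a graph $H$.

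The *unit ball graph* $G$ on $V$ joins the pairs at distance at most $1$. A spanning subgraph $H\subseteq G$ is a *$t$-spanner* if $\operatorname{dist}_H\le t\cdot\operatorname{dist}_G$. Its *lightness* is $w(H)$ divided by the weight of a minimum spanning forest of $G$. It suffices to consider $0<\varepsilon\le1$, and we do so throughout.

**Theorem** (Eppstein and Khodabandeh [8]). *The graph $G$ has a $(1+\varepsilon)$-spanner whose maximum degree and lightness are at most $(2/\varepsilon)^{O(d)}$. For fixed $\varepsilon$ and $d$, such a spanner can be computed deterministically in $O(\log^* n)$ rounds, in both LOCAL and CONGEST.*

This statement comprises the centralized, LOCAL and CONGEST theorems of [8].

**The models.** Communication is synchronous, along the edges of $G$. Vertices have distinct $O(\log n)$-bit identifiers and know the lengths of their incident edges. In LOCAL, messages are unbounded and we assume nothing else. In CONGEST, messages have $O(\log n)$ bits, and each vertex also knows the distances between its neighbours, as it does after one round if positions fit in a message. The same assumption is implicit in [8], where vertices run a centralized spanner algorithm on their neighbourhoods without first collecting these distances.

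### Previous work

Damian, Pandit and Pemmaraju [5] obtained the LOCAL result with lightness logarithmic in the ratio of the longest edge to the shortest. The proof of constant lightness in [8], the only one I know, has four stages:

1. It takes, as a black box, a light bounded-degree spanner of the complete graph on a doubling metric.
2. It replaces the edges longer than $1$ without creating large degrees.
3. It unites such spanners over 2-hop neighbourhoods, and bounds their weight by comparison with local Steiner trees and a global spanner.
4. It gives a second algorithm and analysis for CONGEST.

Most of the difficulty lies in the black box. Gottlieb [12] first constructed light spanners of doubling metrics. Filtser and Solomon [9] used his theorem to prove lightness of the greedy spanner [1] and of the bounded-degree approximate-greedy spanner [13].

The simplest proof of lightness I know is that of Borradaile, Le and Wulff-Nilsen [3], which recent work still invokes as a black box [2]. It subdivides the minimum spanning tree, builds a hierarchy of clusters in four phases per level, and maintains credit and diameter invariants through a case analysis. The earlier Euclidean proof, by the leapfrog property [7], fills a 60-page chapter of [17]. The best lightness bound in doubling metrics is $\tilde O(\varepsilon^{-(d+1)})$ for fixed $d$ [16], which is tight up to logarithmic factors [15].

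### What is new

- **A short proof of lightness (Section 3).** We prove one inequality between the weights of two Steiner trees and sum it over all scales. There are no clusters and no credits. This also reproves the main theorem of [3].
- **One construction for all three settings (Section 5).** We build spanners only on cliques of $G$, and keep one edge between each pair of adjacent small cells. No edge longer than $1$ arises and no 2-hop neighbourhood is collected. Stages 2 and 4 disappear, and the weight comparison in stage 3 becomes one paragraph.

Several ingredients are borrowed. Comparing a spanner with Steiner trees goes back to the Euclidean work [7]. The packing argument in Step 1 of Lemma 1 is standard (see [3]), and potentials that telescope over scales, defined through clusters, appear in [16]. Section 4 is a compact version of known constructions, credited there. Uniting local spanners around an independent set, and treating short and long edges separately, are ideas from [8].

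We do not optimize the exponent of $\varepsilon$, and we do not treat the secondary results of [8] on crossings and separators in Euclidean space.

## 2. Tools

Balls are closed. We use two elementary facts.

**(P) Packing.** *For $0<s\le R$, any subset of a ball of radius $R$ can be partitioned into at most $(4R/s)^d$ parts of diameter at most $s$. In particular, it has at most that many points at pairwise distances greater than $s$.*

This follows by halving the radius $\lceil\log_2(2R/s)\rceil$ times.

**(D) Detours.** *Let $ab$ be an edge with $|xa|,|yb|\le s$. Suppose paths of length at most $2s$ join $x$ to $a$ and $b$ to $y$. Together with $ab$, they form an $x$–$y$ walk of length at most $|xy|+6s$.*

This holds because $|ab|\le|xy|+2s$.

The one imported result is used only for the round complexity.

**(MIS)** (Schneider and Wattenhofer [18]). *Fix a polynomial $f$. Suppose that in an $n$-vertex graph, for every $h\ge1$, every independent set within $h$ hops of a vertex has size at most $f(h)$. Then a maximal independent set can be computed deterministically in $O(\log^* n)$ rounds with $O(\log n)$-bit messages.*

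In Sections 3 and 4, $X$ is any finite subset of the metric space, and $\operatorname{mst}(X)$ is the weight of a minimum spanning tree of the complete graph on $X$. A graph $H$ on $X$ has *stretch $t$* if $\operatorname{dist}_H(x,y)\le t|xy|$ for all $x,y\in X$.

## 3. Lightness

**Lemma 1.** *Let $H$ be a graph of stretch $2$ on $X$ such that*

$$\operatorname{dist}_{H-e}(u,v)>(1+\varepsilon)|e|\qquad\text{for every edge }e=uv\text{ of }H.\tag{$*$}$$

*Then $w(H)\le(1200/\varepsilon)^{2d+1}\operatorname{mst}(X)$.*

The idea is to go through the edges from short to long, keeping a tree that connects the endpoints of the edges still to come. An edge $e$ should let us shorten this tree by about $\varepsilon|e|$. Either we prune a branch leading to $e$, or we insert $e$ and delete a longer piece of the tree. Only a nearby branch point or endpoint of a longer edge can prevent this, and the number of such obstacles is controlled by the number of longer edges.

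**Proof.** Replacing each edge of a minimum spanning tree of $X$ by a shortest path in $H$ shows that $H$ has a spanning tree $T$ with $w(T)\le2\operatorname{mst}(X)$. We may assume $H\ne T$.

For $i\in\mathbb Z$, let $E_i$ be the set of edges of $H$ outside $T$ with length in $(10^{i-1},10^i]$. Put $r_i=\varepsilon10^i/60$, so that

$$6r_i<\varepsilon|e|\le|e|\qquad(e\in E_i).\tag{1}$$

For each $e\in E_i$ fix an endpoint $u$. The *zone* of $e$ is the ball of radius $2\cdot10^i$ around $u$. It contains every point within $|e|+4r_i$ of $u$.

**Step 1: thinning.** Let $F_i$ be a maximal subset of $E_i$ with pairwise disjoint zones, and let $n_i=|F_i|$. We show that

$$|E_i|\le Kn_i,\qquad\text{where }K=(1200/\varepsilon)^{2d}.\tag{2}$$

By maximality, each edge of $E_i$ has both ends in one of the $n_i$ balls of radius $5\cdot10^i$ concentric with the zones of $F_i$. By (P), partition such a ball into at most $(1200/\varepsilon)^d$ parts of diameter at most $r_i$.

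Suppose two distinct edges $xy,ab\in E_i$ join the same pair of parts. Since $H$ has stretch $2$, (D) gives an $x$–$y$ walk through $ab$ of length at most $|xy|+6r_i<(1+\varepsilon)|xy|$. This walk avoids the edge $xy$, because its two connecting paths have length at most $2r_i<|xy|$. That contradicts $(*)$, and (2) follows.

**Step 2: the exchange inequality.** Let $Z_i$ be the set of endpoints of the edges in $\bigcup_{j\ge i}F_j$. Let $\Phi_i$ be the least weight of a connected subgraph of $T\cup\bigcup_{j<i}F_j$ that contains $Z_i$, with $\Phi_i=0$ if $Z_i$ is empty. Clearly $\Phi_i\le w(T)$. We claim that

$$\Phi_i-\Phi_{i+1}\ \ge\ r_i\Bigl(n_i-4\sum_{j>i}n_j\Bigr).\tag{3}$$

Assume $Z_i\neq\emptyset$, as otherwise both sides are zero, and write $r=r_i$. Let $S$ be a tree attaining $\Phi_i$. It contains no edge of $F_i$. Let $S'$ be the minimal subtree of $S$ containing $Z_{i+1}$, which is empty if $Z_{i+1}$ is.

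Call a vertex *special* if it belongs to $Z_{i+1}$ or has degree at least $3$ in $S'$. All leaves of $S'$ lie in $Z_{i+1}$, and a tree has no more vertices of degree at least $3$ than leaves. So there are at most $2|Z_{i+1}|\le4\sum_{j>i}n_j$ special vertices.

Discard the edges of $F_i$ whose zones contain a special vertex. As the zones are disjoint, at least $n_i-4\sum_{j>i}n_j$ edges remain. Call a remaining edge *near* if both its endpoints are within distance $r$ of $S'$, measured along $S$, and *far* otherwise. We save weight $r$ for each edge of either kind.

*Far edges.* A far edge has an endpoint $x$ that is not within distance $r$ of $S'$ along $S$. View the edges of $S$ as line segments, and take the part of $S$ within distance $r$ of $x$ along $S$. This part misses $S'$. It has length at least $r$, since $S$ also contains the other endpoint of the far edge.

The parts taken for different far edges are disjoint, because edges with disjoint zones have endpoints more than $2r$ apart. Hence

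$$w(S')\le\Phi_i-r\cdot\#\{\text{far edges}\}.$$

*Near edges.* Start with $C=S'$ and make one exchange for each near edge, in any order. The exchange for $e$ will have three properties:

- (a) it keeps $C$ connected and containing $Z_{i+1}$, and lowers $w(C)$ by at least $r$;
- (b) it adds only $e$ and edges of $S$;
- (c) every vertex that is added, is deleted, or gains degree lies in the zone of $e$.

Consider the turn of $e=uv$, whose zone is centred at $u$. Take paths $P_u,P_v$ in $S$, each of length at most $r$, from $u,v$ to vertices $u',v'$ of $S'$. Their vertices lie in the zone of $e$. The earlier exchanges satisfied (c) for zones disjoint from this one. Therefore $u'$ and $v'$ are still in $C$, and every vertex of $C$ in the zone of $e$ has degree at most $2$ and lies outside $Z_{i+1}$.

Let $Q$ be a path in $C$ from $u'$ to $v'$. The $u$–$v$ walk formed by $P_u,Q,P_v$ avoids $e$, by (b) for the earlier exchanges. So $(*)$ and (1) give

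$$w(Q)>(1+\varepsilon)|e|-2r>|e|+3r.$$

Let $Q'$ be the shortest initial subpath of $Q$, made of whole edges, whose length is at least $|e|+3r$. Its interior vertices are within $|e|+4r$ of $u$, so they lie in the zone of $e$. They therefore have degree exactly $2$ in $C$ and lie outside $Z_{i+1}$.

Delete the edges and interior vertices of $Q'$, and then add $P_u$, $e$ and $P_v$. Nothing else was attached to the interior of $Q'$, and its two ends are still joined through $P_u$, $e$, $P_v$ and the rest of $Q$. So $C$ remains connected and contains $Z_{i+1}$. We deleted length at least $|e|+3r$ and added at most $|e|+2r$. This proves (a), and (b) and (c) hold by construction.

After all exchanges, $C$ is a candidate in the definition of $\Phi_{i+1}$. Thus

$$\Phi_{i+1}\le w(S')-r\cdot\#\{\text{near edges}\},$$

which proves (3).

**Step 3: summing.** Sum (3) over all $i$, starting from the least $i$ with $n_i>0$. The left side telescopes to at most $w(T)$. Since $\sum_{i<j}r_i=r_j/9$,

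$$w(T)\ \ge\ \sum_jn_j\Bigl(r_j-4\sum_{i<j}r_i\Bigr)=\frac59\sum_jn_jr_j=\frac{\varepsilon}{108}\sum_j10^jn_j.$$

By (2),

$$w(H)\le w(T)+K\sum_j10^jn_j\le\Bigl(1+\frac{108K}{\varepsilon}\Bigr)w(T)\le\Bigl(\frac{1200}{\varepsilon}\Bigr)^{2d+1}\operatorname{mst}(X).\qquad\blacksquare$$

## 4. Bounded degree

The next lemma is due to Chan, Gupta, Maggs and Zhou [4]. We apply their rerouting idea to a form of the net-tree spanner [10, 14] built from the farthest-first order [11].

**Lemma 2.** *There is a graph on $X$ of stretch $1+\varepsilon$ and maximum degree $(2/\varepsilon)^{O(d)}$.*

**Proof.** Put $\delta=\varepsilon/24$. Order $X$ by starting anywhere and repeatedly taking a point farthest from those already taken. Let $\rho(p)$ be the distance from $p$ to the set of its predecessors, with $\rho=\infty$ for the first point. Then $\rho$ is nonincreasing along the order, and $|pq|\ge\min(\rho(p),\rho(q))$ for $p\neq q$. For every $s>0$, the points with $\rho>s$ form a prefix of the order, and by the farthest-first rule every point is within $s$ of this prefix.

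Let $k$ be the largest number of points with $\rho>\delta^2R$ in a ball of radius $R$, over all $R>0$ and all centres in $X$. By (P), $k\le(4/\delta^2)^d$.

Draw an arc $p\to q$ whenever $q$ precedes $p$ and $\delta|pq|<\rho(p)$. The out-neighbours of $p$ lie within $R=\rho(p)/\delta$ of $p$ and have $\rho\ge\rho(p)>\delta^2R$. So there are at most $k$ of them.

List the in-neighbours of $q$ as $u_1,u_2,\dots$ by nondecreasing distance from $q$. Then

$$|u_{j-k}\,q|\le\delta\,|u_jq|\qquad(j>k).\tag{4}$$

Otherwise the $k+1$ points $u_{j-k},\dots,u_j$, which lie within $R=|u_jq|$ of $q$, would all have $\rho>\delta^2R$.

Our graph has one edge for each arc $u_j\to q$: the edge $u_jq$ if $j\le k$, and the edge $u_ju_{j-k}$ if $j>k$. A point receives at most $k$ edges from its own list, and at most two from each of the at most $k$ lists in which it appears. So its degree is at most $3k$.

We prove the stretch bound for $x\ne y$ by induction on $|xy|$. Let $s=2\delta|xy|$, so that $2s<|xy|$. Choose $a,b$ with $\rho(a),\rho(b)>s$ and $|xa|,|yb|\le s$. Then $0<|ab|\le2|xy|$, so $\delta|ab|\le s$, and an arc joins $a$ and $b$.

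By (4), the edge for this arc is obtained by moving one end a distance at most $\delta|ab|\le s$. It is therefore an edge $a'b'$ with $|xa'|,|yb'|\le2s<|xy|$. By induction, paths of length at most $4s$ join $x$ to $a'$ and $b'$ to $y$. Now (D) gives an $x$–$y$ walk of length at most $|xy|+12s=(1+\varepsilon)|xy|$. $\blacksquare$

As in [6, 13, 9], we now prune this graph greedily.

**Corollary 3.** *There is a graph on $X$ of stretch $1+\varepsilon$, maximum degree at most $A$, and weight at most $A\operatorname{mst}(X)$, where $A=(2/\varepsilon)^{O(d)}$.*

**Proof.** Apply Lemma 2 with $\eta=\varepsilon/3$ in place of $\varepsilon$. Scan the resulting edges by nondecreasing length. Keep an edge $e$ unless the edges already kept join its ends by a path of length at most $(1+\eta)|e|$. The kept graph $H$ has stretch $(1+\eta)^2\le1+\varepsilon\le2$, and no degree has increased.

By Lemma 1, it remains to check $(*)$ with $\eta$, which is a standard property of the greedy algorithm. Suppose a path $P$ in $H-e$ of length at most $(1+\eta)|e|$ joins the ends of an edge $e\in H$. Let $f$ be the last edge scanned on the cycle $P+e$, so that $|f|\ge|e|$. The rest of the cycle has length $w(P)+|e|-|f|\le(1+\eta)|f|$. Hence $f$ would not have been kept, a contradiction. $\blacksquare$

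The same check applies to the greedy $(1+\varepsilon)$-spanner of the complete graph on $X$. So Lemma 1 also gives the theorem of [3] that this spanner has lightness $(2/\varepsilon)^{O(d)}$.

## 5. Proof of the theorem

Put $\sigma=\varepsilon/48$, and let $G_\sigma\subseteq G$ join the pairs at distance at most $\sigma$.

**Construction.**

1. Find a maximal independent set $N$ of $G_\sigma$, and call its members *centres*. Each vertex $v$ chooses a centre $c(v)$ within distance $\sigma$. The vertices that choose the same centre form a *cell*.
2. For each centre $c$, let $X_c$ be the set of vertices within distance $1/2$ of $c$. Let $H_c$ be the graph on $X_c$ given by Corollary 3.
3. For each two distinct cells joined by an edge of $G$, choose one such edge, called a *bridge*.

Let $H$ be the union of the graphs $H_c$ and the bridges. Each $X_c$ is a clique of $G$, so $H\subseteq G$.

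Centres are more than $\sigma$ apart. By (P), any ball of radius $2$ contains at most $M=(8/\sigma)^d$ centres.

**Stretch.** It suffices to show $\operatorname{dist}_H(x,y)\le(1+\varepsilon)|xy|$ for each edge $xy$ of $G$. If $|xy|\le1/4$, then $x,y\in X_{c(x)}$, and $H_{c(x)}$ contains a suitable path.

If $|xy|>1/4$, then $x$ and $y$ lie in different cells. The bridge $ab$ between these cells has $|xa|,|yb|\le2\sigma\le1/4$. The first case and (D) give

$$\operatorname{dist}_H(x,y)\le|xy|+12\sigma=|xy|+\varepsilon/4\le(1+\varepsilon)|xy|.$$

**Degree.** A vertex lies in at most $M$ sets $X_c$. The centres of adjacent cells are within $1+2\sigma\le2$ of each other, so each cell meets at most $M$ bridges. The maximum degree is therefore at most $M(A+1)$.

**Weight.** Each cell and each $X_c$ lies in one component of $G$, so we may assume that $G$ is connected. Let $W$ be the weight of its minimum spanning tree. Walk around this tree at unit speed, traversing each edge twice, and let $t(v)\in[0,2W]$ be the time of the first visit to $v$. Then $|uv|\le|t(u)-t(v)|$ for all $u,v$.

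The visit times of the centres are more than $\sigma$ apart, so $|N|-1\le2W/\sigma$. Fix one cell. Every bridge meets one of the other $|N|-1$ cells and has length at most $1$. So the bridges weigh at most $2MW/\sigma$.

Next, connect the points of each $X_c$ by a path, in order of their visit times. To each edge $uv$ of this path, with $t(u)<t(v)$, assign the interval $[t(u),\,t(u)+|uv|)$. This interval has length $|uv|\le1$ and is contained in $[t(u),t(v))$. In particular, the intervals of a single centre are disjoint.

If intervals of two centres $c,c'$ overlap, their starting times differ by at most $1$. Some point of $X_c$ is then within distance $1$ of some point of $X_{c'}$, so $|cc'|\le2$. Thus every point of $[0,2W]$ lies in at most $M$ intervals, which gives $\sum_c\operatorname{mst}(X_c)\le2MW$. Altogether,

$$w(H)\le2M(A+1/\sigma)\,W=(2/\varepsilon)^{O(d)}\,W.$$

**Rounds.** By (P), an independent set of $G_\sigma$ within $h$ hops of a vertex in $G_\sigma$ has at most $(4h)^d$ members. So (MIS) finds $N$ in $O(\log^* n)$ rounds. The rest of the construction runs as follows.

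- The centres announce themselves. Each vertex $v$ chooses $c(v)$ and announces it to its neighbours.
- Each centre $c$ computes $H_c$ and sends each $v\in X_c$ its at most $A$ neighbours in $H_c$. This needs only the distances within the clique $X_c$. In LOCAL, $c$ collects them in one round. In CONGEST, it already knows them.
- For each other cell in which $v$ has a neighbour, $v$ reports that cell and one such neighbour to $c(v)$. It makes at most $M$ reports. For each pair of adjacent cells, the centre with the smaller identifier selects a reported edge as the bridge. It tells the reporting vertex, which tells the other endpoint.

These are a constant number of communication steps. In each, every edge of $G$ carries $O(A+M)$ identifiers. They take $O(1)$ rounds in LOCAL and $O(A+M)$ rounds in CONGEST, independently of $n$. This completes the proof. $\blacksquare$
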